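# A short proof of the group classification of (1+1)-dimensional linear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurujyibwami, Basarab-Horwath and Popovych classified the Lie symmetries of the equations $i\psi_t+\psi_{xx}+V(t,x)\psi=0$ with complex $V$ by classifying subalgebras of the equivalence algebra. We give a short, self-contained proof that uses no structure theory of Lie algebras. The force $F=2V_x$ transforms as it does in Newtonian mechanics, so one symmetry suffices to make it independent of $x$ or of $t$. The remaining classification comes down to solving $xF_x+3F=4\alpha x+3\beta$.

## 1. The theorem

Consider the equations

$$L_V\psi:=i\psi_t+\psi_{xx}+V(t,x)\psi=0, \tag{1}$$

where $t,x$ are real and $V$ is smooth and complex-valued. As usual, (1) is regarded as a submanifold of the space of 2-jets.

A *point transformation* from $V$ to $\tilde V$ is a local diffeomorphism of the real four-dimensional $(t,x,\psi)$-space whose prolongation, where defined, carries the one submanifold onto the other. A *Lie symmetry* is a vector field whose local flow consists of point transformations from $V$ to itself. A *rectangle* is the product of an open $t$-interval and an open $x$-interval. Primes denote $t$-derivatives.

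For real functions $\tau,\chi$ of $t$, put

$$M=i\psi\partial_\psi-i\bar\psi\partial_{\bar\psi},\qquad I=\psi\partial_\psi+\bar\psi\partial_{\bar\psi},$$

$$D(\tau)=\tau\partial_t+\tfrac12\tau'x\partial_x+\tfrac18\tau''x^2M,\qquad G(\chi)=\chi\partial_x+\tfrac12\chi'xM.$$

Lemma 2 will show that, apart from linear superposition of solutions, the Lie symmetries on a rectangle are the fields $D(\tau)+G(\chi)+\sigma M+\rho I$, where the real functions $\tau,\chi,\sigma,\rho$ of $t$ satisfy

$$\tau V_t+(\tfrac12\tau'x+\chi)V_x+\tau'V=\tfrac18\tau'''x^2+\tfrac12\chi''x+\sigma'-i\rho'-\tfrac i4\tau''. \tag{2}$$

These fields form the *essential algebra* $\mathfrak g_V$, which always contains $M$ and $I$. Let $k_1$ be the dimension of the space of functions $\tau$ that occur in it. Let $k_2$ be the dimension of the space of functions $\chi$ that occur with $\tau=0$.

In the following table, $\gamma$ is real-valued, $b\in\mathbb R\setminus\{0\}$ and $c\in\mathbb C\setminus\{0\}$.

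| Row | $k_1$ | $k_2$ | $V$ | Basis of $\mathfrak g_V$, besides $M$ and $I$ |
|---|---|---|---|---|
| 1 | 0 | 0 | $V(t,x)$ | none |
| 2 | 0 | 2 | $i\gamma(t)x$ | $G(1)-(\int\gamma\,dt)I,\ \ G(t)-(\int t\gamma\,dt)I$ |
| 3 | 1 | 0 | $V(x)$ | $D(1)$ |
| 4a | 1 | 2 | $\frac14x^2+ibx$ | $D(1),\ \ G(e^t)-be^tI,\ \ G(e^{-t})+be^{-t}I$ |
| 4b | 1 | 2 | $-\frac14x^2+ibx$ | $D(1),\ \ G(\cos t)-b(\sin t)I,\ \ G(\sin t)+b(\cos t)I$ |
| 4c | 1 | 2 | $ibx$ | $D(1),\ \ G(1)-btI,\ \ G(t)-\frac12bt^2I$ |
| 5 | 3 | 0 | $cx^{-2}$ | $D(1),\ \ D(t),\ \ D(t^2)-\frac12tI$ |
| 6 | 3 | 2 | $0$ | $D(1),\ \ D(t),\ \ D(t^2)-\frac12tI,\ \ G(1),\ \ G(t)$ |

Say that a potential has *type* $n$ if it has the form in row $n$ and its essential algebra, on every rectangle in its domain, is the one listed there.

**Theorem** ([1, Section 6, Table 1]).

**(a) Completeness.** Near each point of a dense open subset of its domain, any potential is mapped to a potential of one of the eight types by an element of the equivalence group $G^\sim$ (described in Section 3). One can take $b>0$ in rows 4a and 4b, and $b=1$ in row 4c.

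**(b) Inequivalence.** No point transformation relates potentials of different types, even locally. Moreover, $|b|$ is an invariant in rows 4a and 4b, and $c$ is an invariant up to complex conjugation in row 5.

**(c) Maximality.** On any rectangle, the listed fields are symmetries. Together with $M$ and $I$, they always span $\mathfrak g_V$ in rows 4–6. In the other rows they span it exactly under the following conditions.

- Row 1: equation (2) has no solution with $(\tau,\chi)\ne(0,0)$.
- Row 2: $\gamma$ is not of the form $c_3|c_2t^2+c_1t+c_0|^{-3/2}$ with real constants $c_j$ and $(c_0,c_1,c_2)\ne0$.
- Row 3: $V$ has neither of the forms
$$b_2x^2+b_1x+b_0,\qquad b_2(x+a)^2+b_0+c(x+a)^{-2}, \tag{3}$$
where $a,b_2\in\mathbb R$ and $b_0,b_1,c\in\mathbb C$.

The classification in [1] is also local, and part (a) makes its convention explicit. Section 6 shows that exceptional points cannot be avoided, and records two small corrections to [1].

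## 2. Previous proofs and what is new

The theorem is due to Kurujyibwami, Basarab-Horwath and Popovych [1], who give two proofs.

The first [1, Section 6] classifies subalgebras of an infinite-dimensional Lie algebra. It uses tables of commutators and adjoint actions, and six lemmas, one of which rests on Lie's classification of Lie algebras of vector fields on the line. It then treats six cases for $(k_1,k_2)$, two of which split further according to three real Jordan forms.

The second [1, Section 7] keeps the cases with $k_2=0$. For $k_2=2$ it computes a second equivalence groupoid and uses the classification of subalgebras of $\mathfrak{sl}(2,\mathbb R)$. Both proofs take the preliminary form of the point transformations from [2].

I know of no simpler proof in the literature. The algebraic method has since been extended to more space dimensions [3], and the recent paper [4] still refers to [1] for the classification.

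**The contribution of this paper is the proof.** After the determining equations are derived, the classification takes two changes of frame, one substitution and one first-order ODE. It needs no brackets of symmetries, dimension bound, Jordan forms or classification of Lie algebras. The simplification comes from two observations:

1. The transformation law of $F=2V_x$ is so short that every normalization can be read off from it.
2. Once one symmetry has been straightened, a second symmetry need only be examined at a single instant. This yields rows 4a, 4b, 4c, 5 and 6 together.

The point transformations and the determining equations are also derived here, so no result of [1] or [2] is assumed.

Several ingredients are known. Reduction to time-independent coefficients is the classical approach for real linear parabolic equations [5, 6, 7], whose list has no counterpart of rows 2 and 4. The quantity $V_x$ corresponds to a known semi-invariant of those equations (see [7]). Forms of the transformations in Lemma 1 appear in [1, 8, 9], and their parametrization by a scale and a shift is standard in mechanics [10]. Fixing a value of $t$ is used in [1] to test maximality in row 3. The treatment of symmetries with $\tau=0$ is also close to that of [1].

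## 3. Transformations and symmetries

The *time reflection* $(t,x,\psi,V)\mapsto(-t,x,\bar\psi,\bar V)$ clearly preserves the class (1).

**Lemma 1.** Locally, and up to composition with the time reflection, the point transformations from $V$ to $\tilde V$ are exactly the maps

$$\tilde t=T(t),\qquad \tilde x=X(t,x),\qquad \tilde\psi=e^{i\theta(t,x)}\bigl(\psi+\Phi(t,x)\bigr),$$

with complex-valued $\theta$ and $\Phi$, such that

$$X_x^2=T'>0,\qquad 2\theta_x=\frac{X_t}{X_x},\qquad T'\,\tilde V(T,X)=V+\theta_t-\theta_x^2-i\theta_{xx},\qquad L_V\Phi=0. \tag{4}$$

*Proof.* Let $(T,X,\Psi)$ be a point transformation, and let $D_t,D_x$ denote total derivatives. The prolongation is defined where $D_tT\,D_xX-D_xT\,D_tX\neq0$. Such jets are dense, and we work with them.

*Step 1: $T$ depends only on $t$.* Differentiating $\tilde\psi(T,X)=\Psi$ twice in $x$ gives

$$D_x^2\Psi-\tilde\psi_{\tilde t}D_x^2T-\tilde\psi_{\tilde x}D_x^2X=\tilde\psi_{\tilde t\tilde t}(D_xT)^2+2\tilde\psi_{\tilde t\tilde x}D_xT\,D_xX+\tilde\psi_{\tilde x\tilde x}(D_xX)^2.$$

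Fix the 1-jet. The two Schrödinger equations then fix $\psi_{xx}$ and $\tilde\psi_{\tilde x\tilde x}$, and hence the left side. They leave $\tilde\psi_{\tilde t\tilde t}$ and $\tilde\psi_{\tilde t\tilde x}$ free. Therefore $D_xT=0$ identically, so $T=T(t)$. Using the time reflection, we may assume $T'>0$.

*Step 2: $X_x^2=T'$, and $\Psi$ is holomorphic in $\psi$.* Put $p=\tilde\psi_{\tilde x}=D_x\Psi/D_xX$. The chain rule now reads

$$T'\tilde\psi_{\tilde t}=D_t\Psi-pD_tX,\qquad (D_xX)^2\tilde\psi_{\tilde x\tilde x}=D_x^2\Psi-pD_x^2X.$$

Fix $t,x,\psi,\psi_x$. For $h\in\mathbb C$, add $ih$ to $\psi_t$ and $h$ to $\psi_{xx}$, which preserves (1). The two right sides change by $N(ih)$ and $N(h)$, where

$$N=d_\psi\Psi-p\,d_\psi X:\mathbb C\to\mathbb C$$

and $d_\psi$ is the real differential in $\psi$. The target equation must also be preserved, so

$$N(ih)=i\kappa N(h),\qquad \kappa=T'/(D_xX)^2>0.$$

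Applying this twice gives $N=\kappa^2N$. Also $N\ne0$: if $h\neq0$ lies in the kernel of $d_\psi X:\mathbb C\to\mathbb R$, then $d_\psi\Psi(h)\ne0$ because the transformation is a local diffeomorphism. Thus $\kappa=1$.

Since $(D_xX)^2=T'$ for all $\psi_x$, we get $X=X(t,x)$, $X_x^2=T'$ and $X_{xx}=0$. Finally, $d_\psi\Psi=N$ is complex-linear.

*Step 3: substitution.* With $u=-X_t/X_x$, the target equation becomes

$$iD_t\Psi+iuD_x\Psi+D_x^2\Psi+T'\tilde V\Psi=0.$$

After using (1), the coefficient of $\psi_x^2$ gives $\Psi_{\psi\psi}=0$. Hence $\Psi=e^{i\theta}w$ with $w=\psi+\Phi$, and the equation is

$$iw_t+w_{xx}+i(u+2\theta_x)w_x+(T'\tilde V-\theta_t-u\theta_x-\theta_x^2+i\theta_{xx})w=0.$$

On (1) we have $iw_t+w_{xx}=L_V\Phi-Vw$, while $w_x$ and $w$ are free. Comparing coefficients gives the remaining conditions in (4). The same computation shows that (4) is sufficient. ∎

The equivalence group $G^\sim$ consists of the transformations that apply to all potentials. These are the ones with $\Phi=0$, since only zero solves every equation (1). Thus each point transformation is a linear superposition followed by an element of $G^\sim$. As $\tilde V$ does not depend on $\Phi$, point equivalence and $G^\sim$-equivalence coincide.

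**Lemma 2.** On a rectangle, the Lie symmetries of (1) are exactly the fields

$$Q=D(\tau)+G(\chi)+\sigma M+\rho I+\zeta\partial_\psi+\bar\zeta\partial_{\bar\psi}$$

for which (2) holds and $\zeta(t,x)$ solves $L_V\zeta=0$.

*Proof.* Apply Lemma 1 to the flow of a symmetry. Let $\tau,\xi,\omega,\zeta$ be the derivatives of $T,X,\theta,\Phi$ with respect to the flow parameter at the identity. Differentiating (4) gives

$$2\xi_x=\tau',\qquad 2\omega_x=\xi_t,\qquad \tau V_t+\xi V_x+\tau'V=\omega_t-i\omega_{xx},\qquad L_V\zeta=0.$$

The first two equations say that

$$\xi=\tfrac12\tau'x+\chi(t),\qquad \omega=\tfrac18\tau''x^2+\tfrac12\chi'x+\sigma(t)-i\rho(t).$$

So $Q$ has the stated form, and the third equation is (2).

Conversely, these equations give $L_VP=(P+\tau')L_V$ for the operator $P=\tau\partial_t+\xi\partial_x-i\omega$. The prolongation formula then yields

$$\operatorname{pr}Q\,(L_V\psi)=L_V(\zeta-P\psi)+(\tau D_t+\xi D_x)L_V\psi=(i\omega-\tau')L_V\psi,$$

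so $Q$ is a symmetry. ∎

## 4. The force

Put $F=2V_x$. For real $V$, the classical equation of motion corresponding to (1) is $x''=F$.

The solutions of $X_x^2=T'>0$ are the *changes of frame*

$$x=r(t)\,\tilde x+q(t),\qquad d\tilde t=\frac{dt}{r(t)^2},$$

with $r,q$ real and $r$ nowhere zero. Here $u=-X_t/X_x=r'\tilde x+q'$ is the velocity of a point with fixed $\tilde x$, and $u_t+uu_x=r''\tilde x+q''$ is its acceleration. Apply $2\partial_x$ to the third equation in (4), using $2\theta_x=-u$ and $u_{xx}=0$. This gives $r^{-3}\tilde F=F-u_t-uu_x$, that is,

$$\boxed{\ \tilde F=r^3\,(F-r''\tilde x-q'').\ } \tag{5}$$

Nothing is lost by passing to $F$. The second equation in (4) leaves an arbitrary complex function of $t$ in $\theta$, and this adds an arbitrary complex function of time to $\tilde V$. Hence every potential with force $\tilde F$ can be reached by an element of $G^\sim$.

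Similarly, applying $2\partial_x$ to (2) gives

$$\boxed{\ \tau F_t+\xi F_x+\tfrac32\tau'F=\xi_{tt},\qquad \xi=\tfrac12\tau'x+\chi.\ } \tag{6}$$

If (6) holds on a rectangle, then (2) merely determines $\sigma'$ and $\rho'$. So $\mathfrak g_V/\langle M,I\rangle$ is the space of fields $\tau\partial_t+\xi\partial_x$ satisfying (6). We call them the *symmetries of $F$*. They are the projections of the Lie symmetries to the $(t,x)$-plane, so a change of frame carries symmetries of $F$ to symmetries of $\tilde F$.

We use two changes of frame.

**Free fall.** Suppose $F=\alpha(t)x+\beta(t)+E(t,x)$ with $\alpha,\beta$ real. Locally, choose solutions of $r''=\alpha r$ and $q''=\alpha q+\beta$ with $r\ne0$. Then (5) gives $\tilde F=r^3E$.

**Straightening.** Suppose $\tau\partial_t+\xi\partial_x$ is a symmetry with $\tau>0$. Choose $r=\sqrt\tau$ and a solution of $\tau q'=\xi(t,q)$. Then

$$\partial_{\tilde t}=r^2(\partial_t+u\partial_x)=\tau\partial_t+\bigl(\tfrac12\tau'(x-q)+\tau q'\bigr)\partial_x=\tau\partial_t+\xi\partial_x.$$

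So $\partial_{\tilde t}$ is a symmetry of $\tilde F$, and (6) shows that $\tilde F$ is independent of $\tilde t$.

## 5. Proof of the theorem

Rows 2, 4, 5 and 6 all lie in the family

$$V=\tfrac14\alpha x^2+\tfrac12\beta x+i\gamma(t)x+cx^{-2},\qquad F=\alpha x+\beta+2i\gamma(t)-4cx^{-3},$$

where now $\alpha,\beta\in\mathbb R$ and $c\in\mathbb C$ are constants. Substitute this into (6). The terms in $x^{-3}$ cancel. The coefficients of $x^{-4}$ and $x$, and the real and imaginary parts of the remaining term, give

$$c\chi=0,\qquad \tau'''=4\alpha\tau',\qquad \chi''=\alpha\chi+\tfrac32\beta\tau',\qquad 2\tau\gamma'+3\tau'\gamma=0. \tag{7}$$

The terms of (2) that do not contain $x$ give

$$\sigma'=\tfrac12\beta\chi,\qquad \rho'=-\gamma\chi-\tfrac14\tau''. \tag{8}$$

**Lemma 3.** On a rectangle, a force $F=F(x)$ has a symmetry that is not a constant multiple of $\partial_t$ if and only if, after a translation of $x$,

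$$F=\alpha x+\beta+2ib\qquad\text{or}\qquad F=\alpha x-4cx^{-3},$$

with $\alpha,\beta,b\in\mathbb R$ and $c\in\mathbb C\setminus\{0\}$.

*Proof.* Take such a symmetry. If $\tau'\equiv0$, then $\chi\not\equiv0$ and (6) reads $\chi F_x=\chi''$. So $F_x$ is a real constant, and $F$ has the first form.

Otherwise, fix $t_0$ with $\tau'(t_0)\ne0$ and translate $x$ so that $\chi(t_0)=0$. At $t=t_0$, equation (6) becomes

$$xF_x+3F=4\alpha x+3\beta$$

for some real constants $\alpha,\beta$. Multiplying by $x^2$ and integrating gives $x^3F=\alpha x^4+\beta x^3-4c$ with $c\in\mathbb C$. If $c=0$, then $F$ has the first form. If $c\ne0$, then (7) gives $\chi\equiv0$ and hence $\beta\tau'\equiv0$. So $\beta=0$, and $F$ has the second form.

Conversely, (7) holds for the first form when $\tau=0$ and $\chi''=\alpha\chi$. It holds for the second when $\chi=0$ and $\tau'''=4\alpha\tau'$. ∎

### Proof of (c)

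The statement for row 1 is immediate from Lemma 2, and that for row 3 is Lemma 3. In the other rows $\beta=0$, and (7) reduces as follows.

- Row 2: $\chi''=0$, $\tau'''=0$ and $2\tau\gamma'+3\tau'\gamma=0$.
- Rows 4a, 4b, 4c: $\tau'=0$ and $\chi''=\alpha\chi$, with $\alpha=1,-1,0$ respectively.
- Row 5: $\chi=0$ and $\tau'''=0$.
- Row 6: $\chi''=0$ and $\tau'''=0$.

Together with (8), this gives exactly the listed bases in rows 4–6.

In row 2, the listed fields correspond to the solutions with $\tau=0$. Any other solution has a nonzero polynomial $\tau$ of degree at most two, and $\gamma^2\tau^3$ is constant. If the constant is zero, then $\gamma\equiv0$, which is the excluded form with $c_3=0$. Otherwise neither $\gamma$ nor $\tau$ vanishes, and $\gamma=c_3|\tau|^{-3/2}$. Conversely, each such $\gamma$ admits the corresponding $\tau$. ∎

### Proof of (a)

It suffices to show that every nonempty open subset $U$ of the domain contains a nonempty open set on which $V$ is equivalent to one of the types. Consider all symmetries of $F$ on all rectangles in $U$. There are three possibilities.

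*All of them vanish.* Then $V$ has type 1 on $U$.

*All have $\tau=0$, but one is nonzero.* On a rectangle where its $\chi$ does not vanish, (6) gives $F_x=\chi''/\chi$. Thus $F=\alpha(t)x+\beta(t)+2i\gamma(t)$ with $\alpha,\beta,\gamma$ real. Free fall gives $\tilde F=2ir^3\gamma$, which depends on time only. There is still no symmetry with $\tau\not\equiv0$, so we obtain type 2.

*One has $\tau\not\equiv0$.* Shrink its rectangle and change its sign if necessary, so that $\tau>0$. After straightening, $F=F(x)$ on a rectangle in the new variables. If on every subrectangle the only symmetries are the constant multiples of $\partial_t$, we obtain type 3. Otherwise Lemma 3 applies on some subrectangle and leaves three forms.

- If $F=\alpha x-4cx^{-3}$, free fall with $q=0$ gives $\tilde F=-4c\tilde x^{-3}$. This is type 5.
- If $F=\alpha x+\beta$, free fall gives $\tilde F=0$. This is type 6.
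- If $F=\alpha x+\beta+2ib$ with $b\ne0$, take $r$ constant and $q''=\alpha q+\beta$. Then (5) gives
$$\tilde F=r^4\alpha\,\tilde x+2ir^3b.$$
If $\alpha\neq0$, choose $r$ so that $r^4\alpha=\pm1$ and $r^3b>0$, which gives type 4a or 4b. If $\alpha=0$, choose $r^3b=1$, which gives type 4c. ∎

### Proof of (b)

By Lemma 1, every point transformation projects to a map $(t,x)\mapsto(T(t),X(t,x))$. This map carries symmetries of $F$ to symmetries of $\tilde F$ and preserves the condition $\tau=0$. So it preserves $(k_1,k_2)$, which separates all types except 4a, 4b and 4c.

Suppose a change of frame takes $\alpha x+2ib$ to $\tilde\alpha\tilde x+2i\tilde b$, with $b\neq0$. The imaginary part of (5) gives $\tilde b=r^3b$, so $r$ is constant. The real part then gives $\tilde\alpha=r^4\alpha$. The time reflection only changes the sign of $b$. Hence the sign of $\alpha$ is invariant, which separates 4a, 4b and 4c. If $\alpha=\tilde\alpha=\pm1$, then $|r|=1$ and $|\tilde b|=|b|$.

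In row 5, differentiating (5) twice in $\tilde x$ gives $\tilde c\,\tilde x^{-5}=c\,(\tilde x+q/r)^{-5}$. Thus $q=0$ and $\tilde c=c$. The time reflection replaces $c$ by $\bar c$. ∎

## 6. Remarks on the statement

These remarks are not used in the proof.

**Shrinking the domain loses no symmetries.** Take the real parts of (6) and of its $x$-derivative at a fixed $x=x_0$. They form a linear ODE system that can be solved for $\tau'''$ and $\chi''$. So a symmetry of $F$ on a rectangle is determined by its restriction to any subrectangle.

If $V$ is real-analytic, shrinking gains no symmetries either. The ODE system extends a local solution $(\tau,\chi)$ analytically to the whole time interval, and (6) persists by the identity theorem. In that case, part (a) describes the algebra on the whole original rectangle.

**Exceptional points are unavoidable.** Let $V=tx^{-4}$ for $x>0$. On any rectangle, (6) gives $\chi=0$ and $\tau=t\tau'$, so the symmetries of $F$ are the multiples of $t\partial_t+\frac12x\partial_x$. Only type 3 is possible. But the $\partial_t$-component of this field vanishes at $t=0$, so by Lemma 1 it cannot be transformed into a nonzero multiple of $\partial_{\tilde t}$ there. The theorem, here as in [1], must therefore be read at generic points.

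**Real potentials.** By (5), $\operatorname{Im}\tilde F=r^3\operatorname{Im}F$. So real potentials lead only to types 1, 3, 5 (with $c$ real) and 6. This is the list in [1, Table 3].

**Two corrections to [1].** First, Table 1 of the arXiv version prints the opposite signs for the $I$-terms in row 4b. The signs above follow from $\rho'=-b\chi$ in (8), and they agree with the computation in the proof in [1].

Second, in row 3, [1] excludes all potentials $b_2x^2+b_1x+b_0+c(x+a)^{-2}$ with $a,b_2$ real and $c\operatorname{Im}b_1=0$. This family contains (3), so the sufficient condition for maximality stated in [1] follows from part (c). That condition is not necessary: it excludes $V=x+x^{-2}$, whose essential algebra is $\langle M,I,D(1)\rangle$ by (7).

## References

1. C. Kurujyibwami, P. Basarab-Horwath and R. O. Popovych, Algebraic method for group classification of (1+1)-dimensional linear Schrödinger equations, *Acta Appl. Math.* 157 (2018), 171–203; arXiv:1607.04118.
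2. R. O. Popovych, M. Kunzinger and H. Eshraghi, Admissible transformations and normalized classes of nonlinear Schrödinger equations, *Acta Appl. Math.* 109 (2010), 315–359.
3. C. Kurujyibwami, D. R. Popovych and R. O. Popovych, Algebraic method of group classification for semi-normalized classes of differential equations, arXiv:2408.16897.
4. F. Güngör and J. Negro, A unified approach to the time-dependent quantum harmonic oscillator via point transformations and Lie symmetries, arXiv:2611.24446.
5. S. Lie, Über die Integration durch bestimmte Integrale von einer Klasse linearer partieller Differentialgleichungen, *Arch. for Math.* 6 (1881), 328–368.
6. L. V. Ovsiannikov, *Group Analysis of Differential Equations*, Academic Press, New York, 1982.
7. F. Güngör, Equivalence and symmetries for linear parabolic equations and applications revisited, arXiv:1501.01481.
8. U. Niederer, The maximal kinematical invariance groups of Schrödinger equations with arbitrary potentials, *Helv. Phys. Acta* 47 (1974), 167–172.
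9. F. Finkel, A. González-López, N. Kamran and M. A. Rodríguez, On form-preserving transformations for the time-dependent Schrödinger equation, *J. Math. Phys.* 40 (1999), 3268.
10. H. R. Lewis and P. G. L. Leach, A direct approach to finding exact invariants for one-dimensional time-dependent classical Hamiltonians, *J. Math. Phys.* 23 (1982), 2371–2374.
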